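# Natural reaction coordinates without detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reversible Markov process, the slowest eigenfunctions of the transfer operator are the most predictive reaction coordinates at every lag time. Without detailed balance, the most predictive coordinates change with the lag. We show that the slowest eigenfunctions nevertheless remain nearly optimal at all lags at once. Up to logarithmic factors, their worst-case prediction error at lag $D(\theta)t$ is at most the error at lag $t$ of the best coordinates tuned to that lag. Here $\theta$ is the sector angle of the generator, and $D(\theta)$ is an explicit function that rises from 1 under detailed balance to 2 for arbitrary irreversible dynamics. The bound needs no separation of timescales, and its constants depend only on the number of coordinates. For every angle and every number of coordinates, we show that no lag-independent choice of coordinates can guarantee a smaller factor than $D(\theta)$.

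## I. Introduction

A reaction coordinate should describe a system regardless of the interval at which that system is observed. McGibbon, Husic and Pande [1] defined the natural reaction coordinate as the observable whose present ensemble average best predicts the future ensemble, in the worst case over initial conditions. They showed that the slowest nontrivial eigenfunction of the transfer operator solves this problem at every lag time, and that the subsequent eigenfunctions supply further coordinates.

Their proof requires a self-adjoint transfer operator. This excludes driven steady states. It also excludes underdamped Langevin dynamics in phase space, where detailed balance holds only after the momenta are reversed. The established replacement is the variational approach for Markov processes (VAMP), which uses singular functions [2,3]. These are exactly optimal at one chosen lag, but they depend on that lag, and in general their averages obey no closed rate law.

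This leaves a basic question: without detailed balance, is any one set of coordinates good at all lags? We show that the slow eigenfunctions are such a set, and we determine the exact factor in lag time that this guarantee costs.

Section II defines the prediction error and reviews earlier work. Section III gives the upper bound and Section IV the matching lower bound. Examples follow in Section V, and the longer proofs are in the appendices.

## II. Defining the prediction error

### A. Dynamics and the degree of irreversibility

Consider a time-homogeneous Markov process in continuous time with stationary distribution $\mu$. We represent an ensemble $p_t$ by $u_t=p_t/\mu-1$. This function belongs to the separable Hilbert space $\mathcal H$ of mean-zero functions in $L^2(\mu)$, which we complexify. The evolution is
$$u_t=T(t)u_0,\qquad T(t)=e^{-tL},$$
where $T(t)$ is a strongly continuous semigroup of contractions. We assume throughout that $T(t)$ is compact for $t>0$, as in Ref. 1, and that $T(t)u\to0$ for all $u\in\mathcal H$. Compactness then gives $\|T(t)\|\to0$.

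We say that the process *has angle* $\theta\in[0,\pi/2]$ if the numerical range of $L$ lies in the closed sector
$$S_\theta=\{z:|\arg z|\le\theta\}\cup\{0\}.$$
Detailed balance is the case $\theta=0$. Every process has angle $\pi/2$.

### B. Prediction from $k$ measurements

Let $V\subset\mathcal H$ be spanned by at most $k$ real coordinates, $k\ge1$. A prediction $\tilde p_t$ may be any function of $t$ and of the averages of these coordinates in the initial ensemble. Using the $\mu^{-1}$-weighted norm of Ref. 1, define
$$E_V(t)=\inf_{\text{predictions}}\ \sup_{p_0}\frac{\|p_t-\tilde p_t\|_{\mu^{-1}}}{\|p_0-\mu\|_{\mu^{-1}}}.$$
Then
$$E_V(t)=\big\|T(t)|_{V^\perp}\big\|.\tag{1}$$
Indeed, if $P$ is the orthogonal projection onto $V$, the prediction $\mu(1+T(t)Pu_0)$ has at most this error. Conversely, for bounded real $u\in V^\perp$ and small $\delta$, the two probability densities $\mu(1\pm\delta u)$ give identical measurements. Such $u$ are dense among the real functions in $V^\perp$, so no prediction does better.

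Let $\sigma_1(t)\ge\sigma_2(t)\ge\cdots$ be the singular values of $T(t)$ on $\mathcal H$. By the min–max principle,
$$\min_{\dim V\le k}E_V(t)=\sigma_{k+1}(t).\tag{2}$$
This is our benchmark: the error of the best $k$ coordinates when they may be chosen anew for each lag.

### C. Related approaches

Equation (2) is the optimality property of VAMP [2,3]. Under detailed balance its minimizer can be taken independent of $t$, which is the result of Ref. 1. Fornace and Lindsey [4] bound the error of compressed dynamics at all times, also for reversible chains. Other criteria use the whole distribution of a nonlinear collective variable at a fixed lag [5,6], which is a different measurement model.

For non-normal evolutions, Helffer and Sjöstrand [7] bound the remainder after the leading modes are removed, given a resolvent bound on a vertical line. Szehr, Reeb and Wolf [8] give spectral convergence bounds that depend on the dimension through the minimal polynomial. We use the argument of Ref. 7 as our last step, after deriving the required resolvent bound from the single number $\sigma_{k+1}(t)$. We know of no earlier bound that compares fixed coordinates with Eq. (2) at all lags for general irreversible dynamics.

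## III. The slow eigenfunctions are nearly optimal at every lag

### A. Preliminaries

List the eigenvalues $z_j$ of $L$ on $\mathcal H$, with algebraic multiplicity, in order of their relaxation rates $\gamma_j=\operatorname{Re}z_j$:
$$0<\gamma_1\le\gamma_2\le\cdots.$$
Set $\gamma_j=\infty$ if there are fewer than $j$ eigenvalues. The stationary mode is excluded, so $\gamma_1$ belongs to the function called $\psi_2$ in Ref. 1.

Let $V_k$ be the span of the generalized eigenfunctions of $L^*$ with rates strictly below $\gamma_{k+1}$, and write $E_k=E_{V_k}$. This space has dimension at most $k$, has a real basis, and does not depend on any lag. It is invariant under $L^*$, so the averages of its elements obey a closed linear rate equation. Its orthogonal complement $W=V_k^\perp$ is invariant under $T(t)$, and the spectrum of $L|_W$ lies in $\operatorname{Re}z\ge\gamma_{k+1}$.

For $0<\theta<\pi/2$, define the *lag factor*
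$$D(\theta)=1+\frac2\pi\int_0^1\arctan\!\left[\left(\frac{u}{\cos\theta}\right)^{\pi/(2\theta)}\right]du.\tag{3}$$
It is nondecreasing, with limits $D(0)=1$ and $D(\pi/2)=2$ (Appendix A).

### B. The error bound

**Theorem 1.** *Suppose the process has angle $\theta$. Let $t>0$, and let $\varepsilon\in(0,1]$ satisfy $\sigma_{k+1}(t)\le\varepsilon$. Put*
$$\Lambda=\ln(1/\varepsilon),\qquad B=2e^{2k+1}(1+4\Lambda/k)^k.$$
*Then, for every $s\ge t$,*
$$E_k(s)\le25(1+\Lambda)^2B\,(B\varepsilon)^{\,1+s/t-D(\theta)}.\tag{4}$$

The proof is in Appendix B. Since $B$ is a polynomial in $\ln(1/\varepsilon)$, the leading behavior is $\varepsilon^{1+s/t-D(\theta)}$. At $\theta=0$ this is the reversible law $\varepsilon^{s/t}$. Irreversibility delays that law by at most $(D(\theta)-1)t$.

Taking $s=D(\theta)t$ gives
$$E_k\big(D(\theta)t\big)\le C_k\,\sigma_{k+1}(t)\left[1+\ln\frac1{\sigma_{k+1}(t)}\right]^{2k+2}.\tag{5}$$
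A slightly longer lag removes the logarithms. For $\eta\in(0,1]$, the quantity $(1+\Lambda)^2B^{2+\eta}e^{-\eta\Lambda}$ is bounded in $\Lambda$, so
$$E_k\big((D(\theta)+\eta)t\big)\le C_{k,\eta}\,\sigma_{k+1}(t)\qquad\text{for all }t>0.\tag{6}$$
The constants depend only on their subscripts. They involve neither the size of the system, nor a spectral gap, nor the conditioning of the eigenfunctions. In particular, Eq. (6) holds with the factor $2+\eta$ for every process in our class.

### C. Metastable systems and uniqueness

When the retained modes are slow compared with the lag, a determinant argument in the manner of Weyl [9] gives a simpler bound with no change of lag.

**Proposition 1.** *If $\gamma_k<\gamma_{k+1}$, then*
$$\sigma_{k+1}(t)\le E_k(t)\le\sigma_{k+1}(t)\prod_{j=1}^k\sigma_j(t)e^{\gamma_jt}.$$

*Proof.* The first inequality is Eq. (2). For the second, take a unit vector $x\in W$ with $y=T(t)x\ne0$, and note that $y\in W$. The compression of $T(t)$ from $V_k\oplus\mathbb Cx$ to $V_k\oplus\mathbb Cy$ is block triangular. In orthonormal bases, its determinant has modulus $\|y\|\prod_{j\le k}e^{-\gamma_jt}$. This is at most $\sigma_1(t)\cdots\sigma_{k+1}(t)$. ∎

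Under detailed balance the product equals one, and the optimality result of Ref. 1 is recovered exactly. In general the product can grow exponentially with $t$. Theorem 1 has no such dependence.

Given a sufficient gap, the guarantee (6) also characterizes the eigenfunctions.

**Proposition 2.** *Suppose $\dim V\le k$ and $E_V(dt)\le C\sigma_{k+1}(t)$ for all $t$, for some $C$ and $d\ge1$. If $\gamma_{k+1}>d\gamma_k$, then $V=V_k$.*

*Proof.* Let $u\perp V$. Then
$$\|T(s)u\|\le CE_k(s/d)\|u\|=O(e^{-cs})\quad\text{for every }c<\gamma_{k+1}/d.$$
Choosing $c>\gamma_k$ shows that the spectral projection of $u$ onto the first $k$ modes vanishes. Hence $V^\perp\subset W$, so $V_k\subset V$. Since $\dim V_k=k$, the two spaces agree. ∎

### D. The form of the prediction

Suppose $k=1$ and $\gamma_1<\gamma_2$. Let $q$ and $\tilde q$ be the real unit eigenfunctions of $L^*$ and $L$ with rate $\gamma_1$. Consider the prediction
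$$\tilde p_s=\mu+f(s)\Big(\int q\,p_0\Big)\tilde q\,\mu,\qquad f(s)=\langle\tilde q,T(s)q\rangle_\mu .$$
Its error is at most $\sqrt2$ times the right side of Eq. (4). To see this, let $P$ and $Q$ be the orthogonal projections onto $q$ and $\tilde q$, and write
$$T-QTP=(1-Q)T+QT(1-P).$$
The two terms have orthogonal ranges. Theorem 1 bounds the second. It also bounds the first, when applied to the time-reversed process, which has the same angle and singular values. Under detailed balance, $\tilde q=q$ and $f(s)=e^{-\gamma_1s}$, which is the prediction used in Ref. 1.

## IV. No fixed coordinates do better

One might hope to reduce the lag factor by using something other than eigenfunctions. This is impossible, even for a single coordinate.

**Theorem 2.** *Let $0<\theta\le\pi/2$ and $k\ge1$, and let*
$$1\le d<D(\theta),\qquad\kappa>1+d-D(\theta),\qquad C>0.$$
*There is a Markov process of angle $\theta$, satisfying the assumptions of Section II, with the following property. For every space $V$ of at most $k$ coordinates, there is a lag $t>0$ at which*
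$$E_V(dt)>C\,\sigma_{k+1}(t)^\kappa.$$

The proof is in Appendix C. Since $\kappa$ can be taken below one, Eq. (5) fails for every smaller lag factor, whatever coordinates and logarithmic factors are allowed. More generally, the exponent in Eq. (4) is optimal throughout $t\le s\le D(\theta)t$.

At equal lags, the best exponent is therefore $2-D(\theta)$. For unrestricted dynamics it is zero: no lag-independent coordinates can guarantee an error bounded by any positive power of the VAMP error at the same lag.

## V. Examples

In both examples we assume a confining potential $U$ for which the assumptions of Section II hold.

### A. Diffusion with a circulating force

Let $J$ be a constant real antisymmetric matrix, and consider
$$dX=-(I+J)\nabla U\,dt+\sqrt2\,dw_t,$$
where $w_t$ is Brownian motion and $\mu\propto e^{-U}$. Integration by parts gives
$$\operatorname{Re}\langle u,Lu\rangle_\mu=\int|\nabla u|^2d\mu,\qquad|\operatorname{Im}\langle u,Lu\rangle_\mu|\le\|J\|\int|\nabla u|^2d\mu .$$
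The process therefore has angle $\arctan\|J\|$. For $\|J\|\le1$, Eq. (5) holds with
$$D(\pi/4)=1+\frac2\pi\Big[\arctan2-\frac\pi4+\frac{\ln5}4-\frac12\arctan\frac12\Big]\approx1.31,$$
in any dimension and for any barrier heights.

### B. Underdamped Langevin dynamics

Here we take $\theta=\pi/2$. At any friction, the slow phase-space eigenfunctions predict at lag $2t$ as well as the VAMP coordinates do at lag $t$, up to the factor in Eq. (5). The constant $C_k$ does not deteriorate as the friction decreases.

## VI. Conclusions

The predictive characterization of reaction coordinates extends beyond detailed balance. One lag-independent set of eigenfunctions competes with the best lag-tuned coordinates at every lag. The cost is a factor $D(\theta)\le2$ in the lag, and no other fixed coordinates can guarantee a smaller one.

The lag factor is sharp, but we have not optimized the constants or the power of the logarithm. Equation (4) is numerically informative only for very small $\varepsilon$, and Proposition 1 will be tighter for strongly metastable systems at short lags. The lower bound ranges over all Markov processes of a given angle, so special families such as Langevin dynamics might admit a smaller factor. Our results concern the exact coordinates in continuous time and do not address their estimation from trajectories.

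## Appendix A: The lag factor as a harmonic average

For $0<\theta\le\pi/2$, let $h$ be the bounded harmonic function in the interior of $S_\theta$ with boundary values $\min(\operatorname{Re}z,1)$. For $\theta=\pi/2$, $h=0$.

**Lemma 1.**

1. *$0\le h(z)\le\min(\operatorname{Re}z,1)$.*
2. *$h(1+i\omega)\ge h(1)=2-D(\theta)$ whenever $1+i\omega$ is interior to $S_\theta$.*
3. *$D(\theta)-1\le0.57\,\theta$ for $\theta\le1/3$.*

*Proof.* Part 1 follows from the minimum principle applied to $h$, $1-h$ and $\operatorname{Re}z-h$. Each is harmonic, bounded below, and nonnegative on the boundary.

For the remaining parts we may assume $\theta<\pi/2$. The map $z\mapsto z^{\pi/(2\theta)}$ sends the sector to the right half-plane, where harmonic measure seen from 1 is the standard Cauchy law. Let $\chi$ have this law, and put $\Xi=|\chi|^{2\theta/\pi}\cos\theta$. Then
$$1-h(1)=\mathbb E(1-\Xi)_+=\int_0^1\mathbb P(\Xi<u)\,du=D(\theta)-1.$$

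For the inequality in part 2, take $\omega>0$ by symmetry. The reflection $z^*=\bar z+i\omega$ preserves real parts and maps $S_\theta\cap\{\operatorname{Im}z>\omega/2\}$ into $S_\theta$. On that region, $h(z)-h(z^*)$ is bounded and harmonic. It vanishes on the horizontal boundary and, by part 1, is nonnegative on the boundary ray. It is therefore nonnegative at $z=1+i\omega$, where $z^*=1$.

For part 3, the formula $\mathbb E|\chi|^a=1/\cos(\pi a/2)$ gives $\mathbb E\,\Xi=1$ and $\operatorname{Var}\Xi=\sin^2\theta/\cos2\theta$. Hence
$$D(\theta)-1=\tfrac12\mathbb E|\Xi-1|\le\frac{\sin\theta}{2\sqrt{\cos2\theta}}\le0.57\,\theta.\qquad∎$$

By part 1 and the maximum principle, $h(1)$ does not increase when the sector is widened, so $D$ is nondecreasing. The limit at $0$ follows from part 3, and the limit at $\pi/2$ from dominated convergence in Eq. (3).

## Appendix B: Proof of Theorem 1

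We use three published results.

**(F1) The operator-valued Adamyan–Arov–Krein theorem** (Treil [10]; Ref. 11, Chapter 4). Let $\Sigma$ be the forward shift on $\ell^2(\mathcal K)$, with $\mathcal K$ a separable Hilbert space. Call a bounded operator $\Gamma$ Hankel if $\Gamma\Sigma=\Sigma^*\Gamma$. For a compact Hankel operator $\Gamma$, there is a Hankel operator $\Gamma'$ of rank at most $k$ with $\|\Gamma-\Gamma'\|=\sigma_{k+1}(\Gamma)$.

**(F2) Cogenerators** (Ref. 12, Sections III.8–9). If $e^{-tL}$ is a contraction semigroup, then $Y=(L-1)(L+1)^{-1}$ is a contraction, and $\lim_n\|Y^nx\|=\lim_t\|e^{-tL}x\|$. The same holds for the adjoints.

**(F3) The Crouzeix–Delyon theorem** (Ref. 13; Ref. 14, Chapter 7). Let $L$ be injective, generate a contraction semigroup $e^{-tL}$, and have numerical range in $S_\theta$, with $0<\theta\le\pi/2$. The holomorphic functional calculus satisfies
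$$\|f(L)\|\le(2+2/\sqrt3)\sup_{S_\theta}|f|$$
for $f$ bounded and continuous on $S_\theta$ and holomorphic inside.

Rescale time so that $t=1$. If $B\varepsilon\ge1$, Eq. (4) follows from $E_k\le1$ and $1+s-D(\theta)\ge0$. We therefore assume $B\varepsilon<1$, which implies $\Lambda>3$. Put
$$G=\big[e(1+4\Lambda/k)\big]^k,\qquad\text{so that}\qquad B=2e^{k+1}G.$$

### 1. A lower bound on the first discarded rate

We claim that
$$\gamma_{k+1}\ge\Lambda-\ln G.\tag{B1}$$
We may assume $\gamma_{k+1}<\Lambda$. Choose a $(k+1)$-dimensional invariant subspace on which $L$ has eigenvalues $z_1,\dots,z_{k+1}$. In a suitable orthonormal basis, the restriction is an upper triangular matrix $L'$. Since $L'+L'^*\ge0$, its off-diagonal entries satisfy $|L'_{ij}|\le2\sqrt{\gamma_i\gamma_j}\le2\gamma_{k+1}$.

Let $N$ be the strictly upper triangular matrix of ones. By the Lie product formula, the entries of $e^{L'}$ are bounded in modulus by those of $e^{\gamma_{k+1}(I+2N)}$. The row and column sums of $N^j$ are at most $\binom kj$. Using $k^j/j!\le e^k$, we obtain
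$$\|e^{L'}\|\le e^{\gamma_{k+1}}\sum_{j=0}^k\binom kj\frac{(2\Lambda)^j}{j!}\le e^{\gamma_{k+1}}e^k(1+2\Lambda/k)^k\le e^{\gamma_{k+1}}G.$$
The min–max principle gives $\varepsilon\ge\sigma_{k+1}(1)\ge\|e^{L'}\|^{-1}$, which proves Eq. (B1).

For the rest of this appendix, $L$ and $T$ denote their restrictions to $W$. Restriction preserves the angle and cannot increase singular values.

### 2. A filter of degree $k$

We claim that there is a Blaschke product
$$b(z)=\prod_{j=1}^{k'}\frac{z-a_j}{z+\bar a_j},\qquad k'\le k,\quad\operatorname{Re}a_j>0,$$
such that
$$\|b(L)T(1)\|\le\varepsilon.\tag{B2}$$

Let $Y$ be the cogenerator. By (F2), the powers of $Y$ and $Y^*$ tend strongly to zero. The map
$$\mathcal Ox=\big((1-Y^*Y)^{1/2}Y^jx\big)_{j\ge0}$$
is therefore an isometry from $W$ into $\ell^2(W)$, and $\mathcal OY=\Sigma^*\mathcal O$. Let $\mathcal C$ be the adjoint of the corresponding isometry for $Y^*$, so that $\mathcal C\Sigma=Y\mathcal C$. These are the usual observability and controllability maps of systems theory.

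Since $T(1)$ commutes with $Y$, the operator $\Gamma=\mathcal OT(1)\mathcal C$ is Hankel. It has the same nonzero singular values as $T(1)$. Take $\Gamma'$ from (F1). Its kernel $\mathcal M$ is $\Sigma$-invariant and has codimension at most $k$, and $\|\Gamma|_{\mathcal M}\|\le\varepsilon$.

The compression of $\Sigma$ to $\mathcal M^\perp$ has its eigenvalues in the open unit disk, because $\Sigma^{*n}\to0$ strongly. Let $\beta$ be the Blaschke product of the disk with these zeros. By the Cayley–Hamilton theorem, the range of $\beta(\Sigma)$ lies in $\mathcal M$. As $\|\beta(\Sigma)\|\le1$,
$$\|T(1)\beta(Y)\|=\|\mathcal OT(1)\beta(Y)\mathcal C\|=\|\Gamma\beta(\Sigma)\|\le\varepsilon.$$
Up to a unimodular constant, $b(z)=\beta\big((z-1)/(z+1)\big)$ has the required form.

Write $F(z)=e^{-z}b(z)$ and $\Phi=F(L)$, so that $\|\Phi\|\le\varepsilon$.

### 3. A vertical line that avoids the zeros

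We use an averaging argument of Cartan type. Let
$$I=[\Lambda-\ln(2G)-k,\ \Lambda-\ln(2G)].$$
The condition $B\varepsilon<1$ gives $I\subset(1,\Lambda-1]$. For $\operatorname{Re}z=\gamma\in I$ and $\alpha_j=\operatorname{Re}a_j$,
$$\left|\frac{z+\bar a_j}{z-a_j}\right|\le\frac{\gamma+\alpha_j}{|\gamma-\alpha_j|}\le1+\frac{2\Lambda}{|\gamma-\alpha_j|}.$$
The mean over $\gamma\in I$ of the logarithm of the right side is at most
$$\frac2k\int_0^{k/2}\ln(1+2\Lambda/u)\,du\le1+\ln(1+4\Lambda/k).$$
Summing over $j$, we find $\gamma\in I$ such that $|b|\ge1/G$ on the whole line $\operatorname{Re}z=\gamma$. With Eq. (B1), this choice satisfies
$$\gamma<\gamma_{k+1},\qquad e^{-\gamma}\le B\varepsilon,\qquad|F(z)|\ge e^{-\gamma}/G\ge2\varepsilon\quad(\operatorname{Re}z=\gamma).\tag{B3}$$
A Neumann series then gives
$$\|(F(z)-\Phi)^{-1}\|\le2Ge^\gamma\qquad(\operatorname{Re}z=\gamma).\tag{B4}$$

### 4. The resolvent on this line

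Assume for now that $\theta>0$, and write $D=D(\theta)$. We claim that
$$\|(z-L)^{-1}\|\le M:=\frac{86\,G}{\sin\theta}\,e^{\gamma(D-1)}\qquad(\operatorname{Re}z=\gamma).\tag{B5}$$

Let $S'$ be the interior of $S_\theta$ shifted left by 1. It contains the open disk of radius $\sin\theta$ around each point of $S_\theta$. If $z\notin S'$, the numerical range bound gives $\|(z-L)^{-1}\|\le1/\sin\theta\le M$. So suppose $z\in S'$.

Since $S'$ is simply connected, there is a holomorphic function $g$ on $S'$ with
$$\ln|g(w)|=(\gamma+1)\,h\!\left(\frac{w+1}{\gamma+1}\right).$$
By Lemma 1,
$$|g(w)|\le e^{\gamma+1},\qquad|g(w)e^{-w}|\le e\quad(w\in S'),\qquad|g(z)|\ge e^{\gamma(2-D)}.\tag{B6}$$

For a function $f$, let $f_z(w)=(f(w)-f(z))/(w-z)$. Then $(L-z)f_z(L)=f(L)-f(z)$. We apply this to $gF$ and to $g$. The terms containing $g(L)\Phi$ cancel, leaving
$$(z-L)\big[(gF)_z(L)-g_z(L)\Phi\big]=g(z)\big(F(z)-\Phi\big).\tag{B7}$$

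It remains to bound the bracket. If $f$ is bounded and holomorphic on $S'$, then
$$\sup_{w\in S_\theta}|f_z(w)|\le\frac{2\sup_{S'}|f|}{\sin\theta}.$$
This is immediate when $|z-w|\ge\sin\theta$, and otherwise follows from the maximum principle in $z$ on the disk of that radius around $w$. Likewise $|b_z(w)|\le2$ for $\operatorname{Re}w\ge0$, using the unit disk around $z$, which lies in the right half-plane.

With $g_1(w)=g(w)e^{-w}$, we have $(gF)_z=(g_1)_z\,b+g_1(z)\,b_z$. Equation (B6) and $\varepsilon e^\gamma\le1/2$ therefore give
$$\sup_{S_\theta}|(gF)_z|\le\frac{4e}{\sin\theta},\qquad\varepsilon\sup_{S_\theta}|g_z|\le\frac e{\sin\theta}.$$
By (F3), the bracket in Eq. (B7) has norm at most $5e(2+2/\sqrt3)/\sin\theta<43/\sin\theta$.

The point $z$ is in the resolvent set of $L$, because $\gamma<\gamma_{k+1}$. Solving Eq. (B7) for $(z-L)^{-1}$ and using Eqs. (B4) and (B6) proves Eq. (B5).

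### 5. From the resolvent to the prediction error

This step is the Plancherel argument of Ref. 7. The kernel $e^{\gamma u}T(u)\mathbf 1_{u>0}$ decays exponentially, since the spectral radius of $T(1)$ on $W$ is at most $e^{-\gamma_{k+1}}$. Its Fourier transform is $(L-\gamma+i\omega)^{-1}$. Convolution with this kernel thus has norm at most $M$ on $L^2(\mathbb R;W)$.

For a unit vector $x\in W$, apply the convolution to $e^{-\gamma u}T(u)x\,\mathbf 1_{[0,s/2]}(u)$. The squared norm of this input is at most
$$m=\int_0^{s/2}e^{-2\gamma u}du=\frac{1-e^{-\gamma s}}{2\gamma}.$$
At each $r\in[s/2,s]$, the output equals $m\,e^{\gamma r}T(r)x$, and $\|T(r)x\|\ge\|T(s)x\|$. Hence
$$m^3e^{2\gamma s}\|T(s)x\|^2\le M^2m.$$
For $s\ge1$ we have $1/m\le2(1+\gamma)\le2\Lambda$. It follows that
$$E_k(s)\le\frac{172\,\Lambda G}{\sin\theta}\,e^{-\gamma(1+s-D(\theta))}.\tag{B8}$$

To cover small angles, including $\theta=0$, apply Eq. (B8) with $\theta'=\max(\theta,1/\Lambda)$. Since $\Lambda>3$, we have $1/\sin\theta'\le1.02\Lambda$. Part 3 of Lemma 1 gives $e^{\gamma(D(\theta')-D(\theta))}\le e^{0.57}$. Thus
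$$E_k(s)\le311\,\Lambda^2G\,e^{-\gamma(1+s-D(\theta))}.$$
Finally, $G\le B/(2e^2)$ and $e^{-\gamma}\le B\varepsilon$ yield Eq. (4). ∎

## Appendix C: Proof of Theorem 2

By continuity of $D$, the case $\theta=\pi/2$ follows from a slightly smaller angle. We therefore fix $0<\theta<\pi/2$ and write $D=D(\theta)$. We first construct a matrix with a large transient response, and then build a Markov process from it.

We use one further published result.

**(F4) The Apostol–Foiaș–Voiculescu theorem** [15]. A bounded operator $X$ on a separable infinite-dimensional Hilbert space is a norm limit of nilpotent operators if and only if two conditions hold. Its spectrum and essential spectrum are connected and contain 0, and $X-z$ has index zero whenever it is semi-Fredholm.

### 1. A matrix with a large transient response

For a parameter $\gamma>0$, write $\mathcal J(A)=\int_0^1e^{\gamma u}e^{-uA}du$.

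**Lemma 2.** *For all sufficiently large $\gamma$ and every $p>0$, there are a real square matrix $A$ and real unit vectors $v,x,y$ such that:*

- *(a) the numerical range of $A$ lies in the interior of $S_\theta$, and all its eigenvalues have real part greater than $p$;*
- *(b) $\|e^{-A}\|\le2e^{-\gamma}$;*
- *(c) $\|e^{-uA}v-e^{-\gamma u}v\|\le e^{-\gamma}$ for $0\le u\le2$;*
- *(d) $y\cdot\mathcal J(A)x\ge e^{\gamma(D-1)-o(\gamma)}$, where the $o(\gamma)$ term is independent of $p$.*

*Proof.* **Step 1: a Blaschke product.** Put $\Lambda=\gamma+2$ and $\nu=2\theta/\pi$. The map $w\mapsto w^\nu$ takes the right half-plane onto the interior of $S_\theta$. Define the outer functions
$$O(w)=\exp\Big[-\frac2\pi\int_0^\infty\min(\omega^\nu\cos\theta,\Lambda)\frac{w\,d\omega}{w^2+\omega^2}\Big],$$
$$\Theta(w)=\exp\Big[-\frac2\pi\int_0^\infty(\omega^\nu\cos\theta-\Lambda)_+\frac{w\,d\omega}{w^2+\omega^2}\Big].$$
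Both are bounded by one in the half-plane. The Poisson formula gives
$$O(w)\Theta(w)=e^{-w^\nu},\qquad|O(w)|=e^{-\Lambda h(w^\nu/\Lambda)}.$$
At $w_0=\gamma^{1/\nu}$, Lemma 1 and the continuity of $h$ at 1 therefore give $|\Theta(w_0)|=e^{-\gamma(D-1)+o(\gamma)}$.

Define $\omega_0$ by $\omega_0^\nu\cos\theta=\Lambda$, and let $\Omega=\mathbb C\setminus\{i\omega:|\omega|\ge\omega_0\}$. By Riemann sums, $\Theta$ is a locally uniform limit on $\Omega$ of finite products of factors $\exp[-2cw/(w^2+\omega^2)]$, with $c>0$ and $\omega\ge\omega_0$. Each factor is in turn the locally uniform limit, as $n\to\infty$, of the Blaschke products
$$\left[\frac{(w-\delta)^2+\omega^2}{(w+\delta)^2+\omega^2}\right]^n,\qquad\delta=\frac c{2n}.$$
Their zeros $a=\delta\pm i\omega$ satisfy $\operatorname{Re}a^\nu\ge\Lambda$.

We can thus choose a finite Blaschke product $\Theta_0$, whose zeros all satisfy $\operatorname{Re}a^\nu\ge\Lambda$, such that
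$$|\Theta_0(w_0)|\le2|\Theta(w_0)|,\qquad\|O(\Theta-\Theta_0)\|_\infty\le3e^{-\Lambda}.\tag{C1}$$
It suffices to check the second inequality on the imaginary axis. It is automatic where $|O|\le\frac32e^{-\Lambda}$, and the rest of the axis lies in a compact subset of $\Omega$.

**Step 2: the model matrix.** We use the standard compressed multiplication model [12,16]. In the Hardy space $H^2$ of the half-plane, let $\mathcal K=H^2\ominus\Theta_0H^2$, which is finite-dimensional. There is a matrix $M_0$ on $\mathcal K$, whose eigenvalues are the zeros of $\Theta_0$, such that $f(M_0)$ is the compression of multiplication by $f$ for every $f\in H^\infty$. In particular, $\|f(M_0)\|\le\|f\|_\infty$ and $\Theta_0(M_0)=0$.

Let $A_0=M_0^\nu$. Its eigenvalues have real part at least $\Lambda$. A function with nonnegative real part on the half-plane gives a matrix with nonnegative Hermitian part, as one sees by passing to $(f-1)/(f+1)$. Applying this to $e^{\pm i(\pi/2-\theta)}w^\nu$ shows that $A_0$ has numerical range in $S_\theta$. Moreover, Eq. (C1) gives $\|e^{-A_0}\|\le3e^{-\Lambda}$.

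Now take $f(w)=(w^\nu-\gamma)/(w^\nu+\gamma)$, so that $\|f\|_\infty\le1$ and $f(w_0)=0$. The adjoint of multiplication by $f$ annihilates the normalized reproducing kernel at $w_0$, and acts as $f(M_0)^*$ on $\mathcal K$. The component of this kernel in $\Theta_0H^2$ has norm $\eta=|\Theta_0(w_0)|$. Its component in $\mathcal K$ therefore has norm $\sqrt{1-\eta^2}$, and $f(M_0)^*$ sends it to a vector of norm at most $\eta$. Hence
$$\|1+2\gamma(A_0-\gamma)^{-1}\|=\|f(M_0)^{-1}\|\ge\sqrt{1-\eta^2}/\eta.$$

We also have
$$\mathcal J(A_0)=(A_0-\gamma)^{-1}(1-e^\gamma e^{-A_0}),\qquad\|e^\gamma e^{-A_0}\|\le3e^{-2}<\tfrac12.$$
Together with Eq. (C1) and $D>1$, these give
$$\|\mathcal J(A_0)\|\ge\tfrac12\|(A_0-\gamma)^{-1}\|\ge e^{\gamma(D-1)-o(\gamma)}.\tag{C2}$$

**Step 3: moving the spectrum.** Enlarge $p$ if necessary so that the compact convex set $K=\{z\in S_\theta:\gamma\le\operatorname{Re}z\le p\}$ contains the eigenvalues of $A_0$. Let $N$ be a diagonal operator on $\ell^2$ whose entries are dense in $K$ and include $\gamma$, with unit eigenvector $v$. Put $A_1=A_0\oplus N$. Then $\|e^{-A_1}\|\le e^{-\gamma}$, and $A_1$ has numerical range in $S_\theta$.

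The operator $A_1$ is a finite-rank perturbation of a normal operator, and its spectrum and essential spectrum both equal $K$. By (F4), for each $\rho>0$ there is a nilpotent $Z$ with $\|p+Z-A_1\|<\rho$. The operator
$$A_2=p+Z+2\rho/\sin\theta$$
has numerical range in the interior of $S_\theta$, and its spectrum is a single real point greater than $p$.

Let $x$ be a unit vector at which $\mathcal J(A_0)$ attains its norm. For small $\rho$, continuity gives (b) and (c) for $A_2$, as well as $\|\mathcal J(A_2)x\|\ge\frac12\|\mathcal J(A_0)\|$.

Restrict $A_2$ to the span of all the vectors $Z^jv$ and $Z^jx$. This space is invariant and finite-dimensional, and the restriction retains all of these properties. Regard it as a real Euclidean space, and call the resulting matrix $A$. The complexification of $A$ is the direct sum of the restriction and its complex conjugate, so (a) holds. Taking $y$ parallel to $\mathcal J(A)x$ gives (d). ∎

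### 2. The Markov process

Take $\gamma\ge\max(4,1/\sin\theta)$ large and $p>2(1+\gamma)/\kappa$, and let $A$ be the $n\times n$ matrix from Lemma 2. The state is $\zeta=(\xi,\xi',\ell)\in\mathbb R^n\times\mathbb R^n\times\{0,\dots,k\}$. We begin with three independent components:

- $\xi$ and $\xi'$ are copies of the Ornstein–Uhlenbeck process $d\xi=-A\xi\,dt+(A+A^{\mathsf T})^{1/2}dw_t$.
- The label $\ell$ is redrawn uniformly at rate $\gamma$.

The stationary law $\mu$ is the product of two standard Gaussians and the uniform law. Let $T_0(t)=e^{-tL_0}$ be the transfer operator of this process.

On Hermite polynomials of degree $j$ in $(\xi,\xi')$, the Gaussian part of $T_0(t)$ acts as the $j$th symmetric tensor power of $e^{-tA}\oplus e^{-tA}$ [17]. In particular, $T_0(t)(a\cdot\xi)=(e^{-tA}a)\cdot\xi$. By (a), $\|e^{-tA}\|<1$ for $t>0$, so $T_0(t)$ is compact. On each Hermite space, $L_0$ is a sum of copies of $A$ and the nonnegative label generator, so its numerical range lies in $S_\theta$. By (b), $\|T_0(1)\|\le2e^{-\gamma}$ on $\mathcal H$.

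Define two mean-zero functions, both bounded by one:
$$\phi=\operatorname{sign}(y\cdot\xi),\qquad\psi=\gamma^{-1}\max\{-\gamma,\min(v\cdot\xi',\gamma)\}.$$
Now add jumps at rate one, from $\zeta$ to a new state with law $[1+\phi(\zeta)\psi(\tilde\zeta)]\,\mu(d\tilde\zeta)$. This is a probability kernel, and it preserves $\mu$. On $\mathcal H$, the resulting process has
$$L=L_0+1-\psi\langle\phi,\cdot\rangle.$$
The rank-one term has norm at most $1/\gamma\le\sin\theta$, so this process has angle $\theta$.

The function $T_0(r)\psi$ has mean zero and depends only on $\xi'$, so it is orthogonal to $\phi$. The Dyson series therefore stops after its first-order term:
$$e^tT(t)=T_0(t)+\int_0^tT_0(t-u)\psi\,\langle\phi,T_0(u)\,\cdot\,\rangle\,du.\tag{C3}$$
This shows that $T(t)$ is compact and tends to zero.

### 3. Short lags

A Gaussian tail bound gives $\|\gamma\psi-v\cdot\xi'\|\le e^{-\gamma^2/4}\le e^{-\gamma}$. Together with (c), this implies
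$$\|\psi\|\ge\frac1{2\gamma},\qquad\|T_0(r)\psi-e^{-\gamma r}\psi\|\le e^{-\gamma}\quad(0\le r\le2).$$

Let $1\le t\le2$. In Eq. (C3), the first term and the part of the integral over $[1,t]$ each have norm at most $2e^{-\gamma}$. In the rest of the integral, replace $T_0(t-u)\psi$ by $e^{-\gamma(t-u)}\psi$. This gives
$$\big\|e^tT(t)-e^{-\gamma t}\psi\langle\phi,\mathcal J(L_0)\,\cdot\,\rangle\big\|\le5e^{-\gamma}.\tag{C4}$$
The subtracted operator has rank one, so
$$\sigma_{k+1}(1)\le\sigma_2(1)\le2e^{-\gamma}.\tag{C5}$$

For the unit vector $u_*=x\cdot\xi$, we have $\langle\phi,\mathcal J(L_0)u_*\rangle=\sqrt{2/\pi}\;y\cdot\mathcal J(A)x$. Since $d<D$, property (d) shows that the rank-one term dominates the error in Eq. (C4) at $t=d$. Thus
$$\|T(d)u_*\|\ge e^{-\gamma(1+d-D)-o(\gamma)}.\tag{C6}$$

### 4. Long lags and conclusion

Let $\mathcal U$ be the $k$-dimensional space of mean-zero functions of the label. By Eq. (C3), both $\mathcal U$ and $\mathcal U^\perp$ are invariant, and $T(t)=e^{-(1+\gamma)t}$ on $\mathcal U$. On $\mathcal U^\perp$, property (a) gives $\|T_0(t)\|\le\|e^{-tA}\|\le c\,e^{-pt}$ for some $c$. Equation (C3) then yields
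$$\sigma_{k+1}(t)\le\|T(t)|_{\mathcal U^\perp}\|\le(c+c^2t)e^{-(1+p)t}\le c'e^{-pt}.$$

Let $V$ be any space of at most $k$ coordinates. There are two cases.

*Case $V\ne\mathcal U$.* Some unit vector in $V^\perp$ has a nonzero component in $\mathcal U$. Hence $E_V(dt)\ge c''e^{-2(1+\gamma)t}$ for some $c''>0$. Because $\kappa p>2(1+\gamma)$, this exceeds $C\sigma_{k+1}(t)^\kappa$ for large $t$.

*Case $V=\mathcal U$.* Then $u_*\perp V$, and Eqs. (C5) and (C6) give
$$E_V(d)\ge e^{-\gamma(1+d-D)-o(\gamma)}>C(2e^{-\gamma})^\kappa\ge C\sigma_{k+1}(1)^\kappa.$$
The middle inequality holds once $\gamma$ is large enough, because $\kappa>1+d-D$. This choice of $\gamma$ does not depend on $V$. ∎
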